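\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\nc}{{\sf\bfseries nc}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\md}{{\mathrm{mod}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{{\bfseries Opposedness and the gluing of\\ non-commutative Hodge structures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the gluing construction of Katzarkov, Kontsevich and Pantev satisfies the opposedness axiom for all positions of the regular constituents. The constituents are arbitrary polarized \nc-Hodge structures with regular singularities. We prove that, up to direct sums and regular tensor factors, they must be complex Hodge structures whose exponents lie in an interval of length equal to the smallest rank of a constituent. For irreducible gluing data we show that a positivity condition is necessary and sufficient as soon as one constituent has rank one. In arbitrary ranks the same holds outside a closed set of gluing data of measure zero. We show that this set cannot be removed once the smallest rank is two.
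\end{abstract}

\tableofcontents

\section{Introduction}

The gluing theorem \cite[Theorem~2.35]{KKP} describes a non-commutative (\nc) Hodge structure of exponential type by three pieces of data: points $c_1,\dots,c_n\in\C$, \nc-Hodge structures $R_1,\dots,R_n$ with regular singularities, and linear gluing maps. Its proof accounts for the \nc-filtration axiom and the $\mathbb{Q}$-structure axiom. It does not address the opposedness axiom, and this axiom can fail already for two constituents of rank one \cite{MTW,GH}. So one has to ask for which constituents and gluing maps the conclusion of the theorem holds in full, wherever the points $c_i$ are placed. We call such data \emph{universal}, and we study them in the presence of a polarization.

The best general result in this direction is a sufficient condition due to Hertling and Sabbah \cite{HSa}. It requires the constituents to have logarithmic poles with exponents in an interval of length one, and the symmetrized Stokes matrix to be positive semi-definite. These constituents are very special. A regular \nc-Hodge structure usually has a pole of order two, and its exponents can be spread arbitrarily.

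Our main result, Theorem~\ref{main}, treats arbitrary polarized constituents. It shows that a second order pole can enter universal data only through a constant tensor factor, and it bounds the spread of the exponents. For irreducible data it shows that the Hertling--Sabbah condition is necessary, up to a twist, if one constituent has rank one or if the gluing maps avoid a closed null set. One might hope that it is always necessary. We prove that this is false. We do not classify the exceptional data, and we do not treat unpolarized structures.

After the definitions in Section~\ref{sec:data} the paper has three parts. The first part proves the structure results by applying a Phragm\'en--Lindel\"of argument to the $tt^*$ equations. The second part relates positivity to the spectrum at $u=\infty$, and bounds this spectrum by deforming first the points and then the gluing maps. The third part constructs exceptional data.

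\section{Polarized \nc-Hodge structures and gluing data}\label{sec:data}

\subsection{Hodge structures}

\subsubsection{Notation}
We write $u$ for the coordinate on $\mathbb{A}^1$, and $H(0)$ for the fiber of a bundle $H$ at $u=0$. We set $\mathcal{E}^{c/u}=(\OO,d-d(c/u))$. Sesquilinear forms are linear in the first variable, and matrices carry the Hilbert--Schmidt norm. The letters $K$ and $\delta$ denote large and small positive constants that may change from line to line.

\subsubsection{Polarizations}
A \emph{paired connection} $(H,\nabla,k)$ consists of:
\begin{itemize}
\item an algebraic bundle $H$ on $\mathbb{A}^1$ with a connection $\nabla$ that has a pole of order $\le2$ at $0$, a regular singularity at $\infty$, and no other poles;
\item a flat non-degenerate Hermitian pairing $k:L_u\times L_{-u}\to\C$ on the local system $L$ of flat sections.
\end{itemize}
The algebraic structure is determined by the analytic one and regularity at $\infty$. We identify $L_{-u}$ with $L_{-1/\bar u}$ along their common ray. Extend $H$ to a bundle $\widehat H$ on $\PP^1$ by declaring $s$ holomorphic at $\infty$ if $k(s(u),f(-1/\bar u))$ is holomorphic there for every germ $f$ of $H$ at $0$.

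The \emph{opposedness axiom} says that $\widehat H$ is trivial. In that case $k(s(u),s'(-1/\bar u))$ is constant for global sections $s,s'$ and defines a Hermitian form $h$ on $\Gamma(\widehat H)=H(0)$. If $h>0$ we say that $H$ is a \emph{polarized \nc-Hodge structure}, or simply \emph{polarized}. In an orthonormal basis of $\Gamma(\widehat H)$ we then have
\begin{equation}\label{conn}
\nabla=d+\left(u^{-1}U+Q-uU^\dagger\right)\frac{du}{u},\qquad Q=Q^\dagger .
\end{equation}
Conversely, every such pair $(U,Q)$ defines a polarized structure \cite{He}.

We call $H$ \emph{real} (or \emph{rational}) if $L$ has a real (or rational) structure and $k(v,w)=P(v,\bar w)$. Here $P$ is a symmetric bilinear pairing, defined over that field, which extends to a perfect pairing of $H$ with its pullback by $u\mapsto-u$. In the rational case $\widehat H$ is the bundle in the opposedness axiom of \cite{KKP}.

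A polarized structure is \emph{of Hodge type} if $U=0$, that is, if its pole is logarithmic. Its \emph{exponents} are the eigenvalues of $Q$. Ordinary polarized Hodge structures are of this type, with exponents $(p-q)/2$.

\subsection{Gluing data}

For multivalued flat sections $v,w$ of a paired connection put
\[
(Mv)(u)=v(e^{2\pi i}u),\qquad S(v,w)=k\big(v(u),w(e^{\pi i}u)\big).
\]
Then $S(Mv,w)=\overline{S(w,v)}$, so the monodromy $M$ preserves $S$. For a structure of Hodge type we have $S(v,w)=h(e^{\pi iQ}v,w)$.

Let $R=(R_1,\dots,R_n)$ be polarized structures with regular singularities, some of which may be zero. Let $V_i$ be the space of multivalued flat sections of $R_i$, with its form $S_i$, and put $V=\bigoplus V_i$.

\begin{defi}
A {\bfseries gluing datum} $(R,S)$ is a sesquilinear form $S$ on $V$ with $S|_{V_i}=S_i$ and $S(V_i,V_j)=0$ for $i>j$.
\end{defi}

The off-diagonal blocks play the role of the maps $T_{ij}$ of \cite{KKP}, half of which are determined by the others through the pairing. We use the description of gluing by Stokes matrices. It is compared with the description by constructible sheaves in \cite{HSa,YZ}.

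Suppose $\re c_1>\dots>\re c_n$, and let $H^\md=\bigoplus\mathcal{E}^{c_i/u}\otimes R_i$. Let $\ell_\pm=\pm\mathbb{R}_{>0}$. The Stokes matrices $J_\pm$ are flat automorphisms of $H^\md$ near $\ell_\pm$ such that $J_\pm-1$ decays exponentially as $u\to0$. They are determined by
\[
S(v,w)=\big(\textstyle\bigoplus S_i\big)(v,J_-w)
\]
and by the condition that $J_+$ and $J_-$ be adjoint for $k$. A section of the glued bundle $H$ is a pair $(y^+,y^-)$ of sections of $H^\md$ on slightly enlarged upper and lower half-planes, bounded at $0$, with $y^-=J_\pm y^+$ near $\ell_\pm$.

Let $X$ be the universal cover of the space of $n$ distinct ordered points in $\C$. Isomonodromic deformation \cite{Sa1} extends $H$ to a holomorphic bundle with a flat meromorphic connection on $X\times\mathbb{A}^1$. It is formally isomorphic to $H^\md$ along $u=0$. This gives paired connections $H_x$ for $x\in X$, all with the same $(V,S)$. They are the gluings of the given data for all positions of the points and all systems of paths.

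Let $G\subset GL(V)$ be generated by $J_\pm$, by the formal monodromy (the monodromy of $H^\md$), and by the torus of operators that are scalar on each $V_i$. Subconnections of $H[u^{-1}]$ correspond to $G$-stable subspaces of $V$.

\begin{defi}
A gluing datum $(R,S)$ is called
\begin{description}
\item[universal] if every $H_x$ satisfies the opposedness axiom;
\item[irreducible] if the connection $H[u^{-1}]$ is irreducible;
\item[positive] if all $R_i$ are of Hodge type and, for some $a\in\mathbb{R}$, all their exponents lie in $(a-\frac12,a+\frac12)$ and $\re\big(e^{-\pi ia}S(v,v)\big)\ge0$ for all $v\in V$.
\end{description}
\end{defi}

Irreducibility does not depend on $x$. Some $H_x$ is always polarized, by Lemma~\ref{far} below. Since $X$ is connected, a universal datum therefore makes every $H_x$ polarized.

\begin{theo}[{Hertling--Sabbah \cite[Theorem~5.9]{HSa}}]\label{HS}
A positive gluing datum is universal.
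\end{theo}

This is stated in \cite{HSa} for $a=\frac12$. Tensoring with a rank one structure of Hodge type with exponent $b$ adds $b$ to all exponents and multiplies $S$ by $e^{\pi ib}$, which gives the general case. The additional minimality condition of \cite{HSa} is vacuous here, because no exponent is an endpoint of the interval.

\subsection{The gluing theorem}

\begin{theo}\label{main}
Let $R_1,\dots,R_n$ be arbitrary polarized \nc-Hodge structures with regular singularities, and let $m$ be the smallest rank of a non-zero $R_i$.
\begin{itemize}
\item[{\bfseries (a)}] A gluing datum $(R,S)$ is universal if and only if it is an orthogonal direct sum of data $(R',S')\otimes N$, where $(R',S')$ is irreducible and universal and $N$ is polarized with a regular singularity.
\item[{\bfseries (b)}] If $(R,S)$ is irreducible and universal, then all $R_i$ are of Hodge type, and all their exponents lie in one interval of length $m$.
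\item[{\bfseries (c)}] If $m=1$, an irreducible datum is universal if and only if it is positive.
\item[{\bfseries (d)}] For every $R$ there is a closed set $Z$ of measure zero in the affine space of forms $S$ such that an irreducible datum with $S\notin Z$ is universal if and only if it is positive. If the $R_i$ are real, the same holds in the affine space of real forms $S$.
\item[{\bfseries (e)}] For $n=2$ and constituents of rank two there are irreducible universal data that are not positive. Their exponents can span an interval of length arbitrarily close to $2$.
\end{itemize}
\end{theo}

\begin{rem}
Suppose that the datum is real and irreducible over $\C$, and that the $R_i$ are ordinary Hodge structures. The exponents then lie in $\frac12\mathbb{Z}$ and are symmetric about $0$. So in the situation of (c) or (d), universality means that every $R_i$ is of type $(p,p)$ and that $S+S^t\ge0$.
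\end{rem}

\subsection{Relation to other work}

\begin{itemize}
\item The link between global solutions of the $tt^*$ equations and the form $S+S^t$ goes back to Cecotti--Vafa \cite{CV} and Dubrovin \cite{Du}. The semisimple positive definite case of Theorem~\ref{HS} was conjectured in \cite{HSe}. The converse for two real constituents of rank one follows from the theory of Painlev\'e III \cite{MTW,GH}.
\item The limits of a fixed structure under rescaling of $u$ are studied by Hertling--Sevenheck \cite{HSe}, Sabbah \cite{Sa2} and Mochizuki \cite{Mo}. Rescaling changes the constituents unless they are of Hodge type, whereas we keep them fixed. We reprove the facts about these limits that we need.
\item Opposedness along one ray of configurations does not imply positivity, as the $tt^*$-Toda solutions show \cite{GIL,Ho}.
\item The idea that a general isomonodromic deformation has a nearly balanced underlying bundle appears in \cite{BHH}. It is played against Hodge theory in \cite{LL}. Proposition~\ref{width} is in the same spirit.
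\end{itemize}

\section{Structure results}

Fix a point of $X$ at which the $\re c_i$ are distinct. For $z=t+i\theta\in\C$ let $H_z$ be the deformation to the positions $e^{-z}c_i$. The formal isomorphism identifies $H_z(0)$ with $\bigoplus R_i(0)$, holomorphically in $z$. If $R_i$ has data $(h_i,U_i,Q_i)$, then $U_i$ is nilpotent, and $H_z^\md$ is polarized with
\[
h^\md=\bigoplus h_i,\qquad U=\bigoplus\,(e^{-z}c_i+U_i),\qquad Q^\md=\bigoplus Q_i .
\]
The operator $U$ is the same for $H_z$ and $H_z^\md$. We write $U=C+Y$ with $C=\bigoplus e^{-z}c_i$ and $Y=\bigoplus U_i$.

\subsection{Widely separated points}

The following is a uniform version of a standard estimate \cite{Du,HSe}.

\begin{lemma}\label{far}
If $e^{-t}\ge K(1+|\theta|)$, then $H_z$ is polarized, and $h-h^\md$ and $Q-Q^\md$ are $O(\exp(-\delta e^{-t}))$. The constants are locally uniform in $S$.
\end{lemma}

\begin{proof}
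The pairing exchanges $J_+$ and $J_-$. So $\widehat H_z$ is obtained from the trivial bundle $\widehat H_z^\md$, near $\infty$ as well as near $0$, by regluing with $J_\pm$ on thin sectors around $e^{-i\theta}\ell_\pm$.

In an orthonormal global frame, the flat sections of the $i$-th summand are those of $R_i$ multiplied by $\exp(e^{-z}c_i/u+\overline{e^{-z}c_i}\,u)$. The flat sections of $R_i$ have moderate growth at $0$ and $\infty$, and grow at most exponentially in $\arg u$. Hence on these sectors
\[
|J_\pm-1|\le Ke^{K|\theta|}\big(|u|+|u|^{-1}\big)^K\exp\big(-\delta e^{-t}(|u|+|u|^{-1})\big).
\]
Cut off $J_\pm-1$ in the angular variable. This presents $\widehat H_z$ as the trivial $C^\infty$ bundle with an operator $\bar\partial+\beta$. The form $\beta$ vanishes to infinite order at $0$ and $\infty$, and is $O(\exp(-\delta e^{-t}))$ in each $C^l$ norm.

Since $H^1(\PP^1,\OO)=0$, a Neumann series gives a holomorphic frame $g$ with $g(0)=1$ and with $g-1$ equally small. The Taylor series $1+g_1u+\cdots$ of $g$ expresses this frame in the formal frame, so $Q=Q^\md+[U,g_1]$. Finally $h(\cdot,\cdot)=h^\md(\cdot,g(\infty)\cdot)$.
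\end{proof}

\subsection{Rigidity of the constituents}

Assume that $H_z$ is polarized for all $z\in\C$. In orthonormal frames the flat connection has the form \eqref{conn} in the $u$-direction, and
\[
\nabla_z=D_z+u^{-1}C,\qquad \nabla_{\bar z}=D_{\bar z}+uC^\dagger ,
\]
where $D$ is the Chern connection of $h$ \cite{He}. Flatness gives the $tt^*$ equations
\begin{equation}\label{tt}
\begin{gathered}
{}[D_z,D_{\bar z}]=-[C,C^\dagger],\qquad D_{\bar z}C=D_{\bar z}U=0,\\
D_zU=[Q,C]-C,\qquad D_zQ=[C,U^\dagger].
\end{gathered}
\end{equation}
For a holomorphic endomorphism $T$ commuting with $C$ they imply
\begin{equation}\label{bochner}
\partial_z\partial_{\bar z}|T|^2=|D_zT|^2+|[C^\dagger,T]|^2,\qquad
\partial_z\partial_{\bar z}\log|T|^2\ge\frac{|[C^\dagger,T]|^2}{|T|^2}.
\end{equation}
We first record the Ahlfors--Simpson estimate \cite{Si} in the form we need.

\begin{lemma}\label{ahlfors}
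We have $|C|\le Ke^{-t}$ for $t\le2$ and $|C|\le K/t$ for $t\ge2$, uniformly in $\theta$.
\end{lemma}

\begin{proof}
Let $\sigma=e^{-2t}\sum|c_i|^2\operatorname{rk}R_i$. A normal matrix with the eigenvalues of $C$ has squared norm $\sigma$. By compactness and homogeneity, $|[C^\dagger,C]|^2\ge\delta|C|^4$ wherever $|C|^2\ge2\sigma$.

Consider a maximum point of $|C|^2(\rho^2-|z-z_0|^2)^2$ on the disc $|z-z_0|\le\rho$. At this point either $|C|^2\le2\sigma$, or \eqref{bochner} gives $\delta|C|^2\le2\rho^2(\rho^2-|z-z_0|^2)^{-2}$. Thus
\[
|C(z_0)|^2\le\max\Big(2\sup_{|z-z_0|\le\rho}\sigma,\ \frac{2}{\delta\rho^2}\Big).
\]
Take $\rho=\max(1,\frac12\re z_0)$.
\end{proof}

\begin{prop}\label{rigid}
The paired connection $H=H_{z=0}$ is an orthogonal sum of products $H'\otimes N$ of polarized structures, where $N$ is regular and $H'$ is glued from constituents of Hodge type.
\end{prop}

\begin{proof}
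We first show that $|Y|$ is constant. We may assume $Y\ne0$. By \eqref{bochner} the function $\varphi=\log|Y|$ is subharmonic on $\C$. In the region of Lemma~\ref{far} it is bounded, and $w=1+|U|+|Q|$ is at most $Ke^{-t}$.

By \eqref{tt} we have $|\partial_tw|\le K|C|\,w$. Integrate this horizontally from the curve $e^{-t}=K(1+|\theta|)$ and use Lemma~\ref{ahlfors}. We get
\[
\varphi\le K(1+|\theta|)+K\log(2+|t|)\qquad\text{on }\C .
\]
So $\varphi\le K(1+|z|)$ everywhere, and $\varphi\le K\log(2+|z|)$ on the positive real axis. Also $\varphi$ is bounded on the sector $|\arg z-\pi|\le\pi/4$.

Apply the Phragm\'en--Lindel\"of principle to $\varphi-K\log|z\pm2i|$ on the sectors $0\le\pm\arg z\le3\pi/4$, whose opening is less than $\pi$. It gives $\varphi\le K\log(2+|z|)$ on all of $\C$. Apply it again on the plane slit along the negative axis. It shows that $\varphi$ is bounded above, hence constant. Now \eqref{bochner} gives
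\[
DY=0,\qquad [C^\dagger,Y]=0 .
\]

We finish as in Deligne's decomposition of a variation of Hodge structures \cite{De}. Let $\mathcal A$ be the algebra of $D$-parallel endomorphisms that commute with $C$ and $C^\dagger$. It is a finite dimensional $*$-algebra containing $Y$. For $a\in\mathcal A$ the equations \eqref{tt} give
\[
D_z[Q,a]=[[C,C^\dagger],a]=0,\qquad [C,[Q,a]]=-[C+D_zC,a]=0 .
\]
Together with their adjoints these show that $[Q,a]\in\mathcal A$. Derivations of $\mathcal A$ are inner. So $Q=Q'+Q''$, where $Q''\in\mathcal A$ is Hermitian and $Q'$ commutes with $\mathcal A$.

Write $H(0)=\bigoplus E_l\otimes W_l$ with $\mathcal A=\bigoplus\End W_l$. Then $(C,Q')$ acts on the spaces $E_l$ and $(Y,Q'')$ acts on the spaces $W_l$. By \eqref{conn} we get $H=\bigoplus H'_l\otimes N_l$.

The leading term of $H'_l$ is semisimple. So $H'_l$ has exponential type, with logarithmic constituents $R'_{l,i}$, and formally $R_i=\bigoplus_l R'_{l,i}\otimes N_l$. In particular each $N_l$ is regular. Passing to Stokes data commutes with tensoring by a regular connection, so this decomposition of $R_i$ respects the pairings. As $R_i$ and $N_l$ are polarized, so is $R'_{l,i}$.
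\end{proof}

\subsection{Constituents of Hodge type}\label{ssec:hodge}

Assume now that all $R_i$ are of Hodge type. Then $H_z$ is the pullback of $H$ by $u\mapsto e^zu$. If $H_t$ is polarized for all real $t$, then so are all $H_z$, and we say that $H$ is \emph{polarized at all scales}. We assume this in the present subsection.

Let $r$ be the rank of $H$, and use a $D$-parallel orthonormal frame along the real axis. We have $C=U$, and \eqref{tt} becomes
\begin{equation}\label{ode}
\dot U=[Q,U]-U,\qquad \dot Q=2[U,U^\dagger].
\end{equation}
By Lemma~\ref{ahlfors}, $U=O(1/t)$ as $t\to+\infty$. So $Q$ has a limit $Q_\infty$, and $\tr Q_\infty=\tr Q^\md$.

The coordinate vector $y_v(t,u)\in\C^r$ of a flat section $v\in V$ satisfies
\begin{equation}\label{flat}
\partial_ty_v=-(u^{-1}U+uU^\dagger)y_v,\qquad u\partial_uy_v=-(u^{-1}U+Q-uU^\dagger)y_v .
\end{equation}
Therefore
\begin{equation}\label{poly}
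t^{-K}|v|\le|y_v(t,e^{i\phi})|\le t^K|v|\qquad(t\ge2,\ 0\le\phi\le2\pi).
\end{equation}
A vector $\xi\in H(0)$ pulls back to a solution of $\dot\xi=Q\xi$. We write $|\xi|_t$ for its norm at time $t$. In the formal frame of $H_t$ this vector is $e^{tQ^\md}\xi$.

In flat coordinates, an algebraic section $f$ of $H[u^{-1}]$ expands at $\infty$ in terms $u^\lambda(\log u)^j$. Let $\ord f$ be the largest $\re\lambda$ that occurs. If $f$ has no pole at $0$, then \eqref{poly} and the maximum principle on the disc $|u|\le1$ in $H_t$ give
\begin{equation}\label{growth}
|f(0)|_t\le t^Ke^{t\ord f}\qquad(t\ge2).
\end{equation}
All of this applies equally to $H^\vee$, $\End H$ and $\wedge^pH$.

\begin{lemma}\label{convex}
Let $f$ be an algebraic section of $\End H$ or $\wedge^pH$. Suppose that $\xi=f(0)$ is a non-zero eigenvector of $U$ and that $Q^\md\xi=\lambda\xi$. Then $\ord f\ge\lambda$. If equality holds, then $\xi$ is also an eigenvector of $U^\dagger$ and of $Q$.
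\end{lemma}

\begin{proof}
For $\psi(t)=\log|\xi|_t-\lambda t$ the equations \eqref{ode} give
\[
\tfrac12\ddot\psi=\frac{|Q\xi|^2|\xi|^2-\langle Q\xi,\xi\rangle^2}{|\xi|^4}+\frac{|U^\dagger\xi|^2-|U\xi|^2}{|\xi|^2}.
\]
Both terms are non-negative, the second because $\xi$ is an eigenvector of $U$. They vanish exactly when $\xi$ is an eigenvector of $Q$ and of $U^\dagger$ respectively.

By Lemma~\ref{far} the convex function $\psi$ is bounded as $t\to-\infty$. So it is either constant or grows at least linearly as $t\to+\infty$. Compare this with \eqref{growth}.
\end{proof}

\begin{lemma}\label{split}
If $H[u^{-1}]$ is reducible, then $H$ is a non-trivial orthogonal direct sum.
\end{lemma}

\begin{proof}
Let $H'\subset H$ be a $\nabla$-stable subbundle of rank $p$, with $0<p<r$. The formal decomposition shows that $H'(0)$ is stable under $U$ and $Q^\md$. Let $c$ and $\lambda$ be their traces on $H'(0)$.

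A generator $f$ of $\wedge^pH'$ satisfies $\nabla_{u\partial_u}f=(c/u+\lambda)f$, so $\ord f=\lambda$. By Lemma~\ref{convex}, $H'(0)$ is stable under $U$, $U^\dagger$ and $Q$. So is its orthogonal complement, and \eqref{conn} splits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a) and the first claim of (b)]
Isomonodromic deformation commutes with direct sums and with tensoring by a regular $N$. An orthogonal sum is polarized exactly when its summands are. For polarized $N\neq0$, a product $H'\otimes N$ is polarized exactly when $H'$ is. So Proposition~\ref{rigid} and Lemma~\ref{split} prove (a), with each $R'$ of Hodge type.

A regular connection on $\C^\times$ of rank greater than one is reducible. So for an irreducible datum there is a single summand and $N$ has rank one. Such an $N$ is of Hodge type.
\end{proof}

\section{The spectrum and positivity}

Throughout this section the $R_i$ are of Hodge type.

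\subsection{The spectrum at infinity}

Let $\Gamma_s=\Gamma_s(H)$ be the space of algebraic sections of $H$ of order $\le s$. It is the space of global sections of a Deligne extension of $H$ to $\PP^1$. The associated graded of this filtration is a torsion free graded $\C[u]$-module, so it is free. Lifting a homogeneous basis gives a frame $f_1,\dots,f_r$ of $H$ with
\[
\ord\Big(\sum p_j(u)f_j\Big)=\max_j\,(\deg p_j+a_j),\qquad a_j=\ord f_j .
\]
The numbers $a_j$ form the \emph{spectrum} of $H$ (compare \cite{Sa1,Sa2}). We write $a_{\min}$ and $a_{\max}$ for the extreme ones.

The induced frames of $H^\vee$ and $\End H$ have the same property, with orders $-a_j$ and $a_j-a_l$. Modulo $\mathbb{Z}$, the $a_j$ are the numbers $\re\lambda$ for which $e^{-2\pi i\lambda}$ is an eigenvalue of $M$. Taking determinants gives $\sum a_j=\tr Q^\md$.

The next lemma is an analogue of Varchenko's semicontinuity of the spectrum \cite{Va}.

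\begin{lemma}\label{semi}
If $H$ is polarized at all scales, then the eigenvalues of $Q_\infty$ and the exponents of all $R_i$ lie in $[a_{\min},a_{\max}]$.
\end{lemma}

\begin{proof}
By Perron's theorem \cite[Chapter~X]{Ha}, the exponential growth rates of the solutions of $\dot\xi=Q\xi$ are the eigenvalues of $Q_\infty$. They are at most $a_{\max}$ by \eqref{growth}. The same argument for $H^\vee$ gives the lower bound.

Suppose that an exponent $\alpha$ of $R_i$ lies outside $[a_{\min},a_{\max}]$. Choose $s$ so that $\alpha\in(s-1,s)$, the interval $[s-1,s]$ misses $[a_{\min},a_{\max}]$, and neither $s-1$ nor $s$ is an exponent. Replace $U$ by $U-e^{-t}c_i$, which preserves \eqref{ode}, and put
\[
B=\begin{pmatrix}s-Q&-2U\\-2U^\dagger&Q-s+1\end{pmatrix}.
\]
From \eqref{ode} we find
\[
\dot B+B^2=\begin{pmatrix}(s-Q)^2&0\\0&(Q-s+1)^2\end{pmatrix}+2(UU^\dagger+U^\dagger U)\ \ge0 .
\]
So $\langle B\zeta,\zeta\rangle$ is non-decreasing along every solution of $\dot\zeta=B\zeta$. Hence the number of negative eigenvalues of $B(t)$ is non-increasing in $t$.

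For $t\gg0$ this number is $r$, since $U\to0$ and $Q_\infty$ has no eigenvalue in $[s-1,s]$. For $t\ll0$ we can compute it in the model, by Lemma~\ref{far}. A summand $R_j$ with $j\ne i$ contributes $\operatorname{rk}R_j$, because $U$ is a large scalar on it. On $R_i$ we have $U=0$, so $R_i$ contributes the number of its exponents outside $[s-1,s]$. The total is less than $r$, a contradiction.
\end{proof}

\subsection{A narrow spectrum forces positivity}

\begin{prop}\label{pos}
Suppose that $H$ is irreducible and polarized at all scales, and that $a_{\max}-a_{\min}\le1$. Then $(R,S)$ is positive.
\end{prop}

We need the following form of Schmid's theorem on nilpotent orbits of weight one \cite{Sch}.

\begin{lemma}\label{nilp}
Let $q$ be a non-degenerate Hermitian form on $W$, and let $\nu$ be a nilpotent $q$-self-adjoint operator. Let $F\subset W$ be a subspace such that $e^{t\nu}F$ is a maximal positive definite subspace for all $t\gg0$. Then $\nu^2=0$ and $q(\nu w,w)\ge0$ for all $w$.
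\end{lemma}

\begin{proof}
The orthogonal complement $e^{-t\nu}F^\perp$ is negative definite. So a $\nu$-stable isotropic subspace $I$ meets neither $F$ nor $F^\perp$, and
\[
F+I^\perp=F^\perp+I^\perp=W .
\]
Counting dimensions, the hypothesis passes to $I^\perp/I$ with the image of $F\cap I^\perp$.

The space $W$ is an orthogonal sum of Jordan blocks. Let $W_1$ be one of them. The reduction above makes $W_1^\perp$ definite. If it is positive, the hypothesis passes to $W_1$ with $F\cap W_1$. If it is negative, use the orthogonal complement of $F^\perp\cap W_1$ in $W_1$. So we may assume that $W$ is a single block. Reduction by $I=\ker\nu$ lowers its size by two, so it is enough to treat sizes $2$, $3$ and $4$.

In size $2$, a vector $f\in F\setminus\ker\nu$ has $q(e^{t\nu}f,e^{t\nu}f)=q(f,f)+2t\,q(\nu f,f)$. This gives the required sign.

In size $3$, both $F$ and $F^\perp$ contain vectors $f\notin\ker\nu^2$. For these $q(e^{\pm t\nu}f,e^{\pm t\nu}f)=2t^2q(\nu^2f,f)+O(t)$. The leading coefficient is non-zero and its sign does not depend on $f$, which is impossible.

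In size $4$, choose $f_1\in F\setminus\im\nu$ and $f_2\in F$ with $f_2\equiv\nu f_1$ modulo $\im\nu^2$. Put $\kappa=q(\nu^3f_1,f_1)\ne0$. The Gram determinant of $e^{t\nu}f_1$ and $e^{t\nu}f_2$ is $(\frac16-\frac14)\kappa^2(2t)^4+O(t^3)$. It is negative for large $t$, which is also impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pos}]
We may assume $r\ge2$ and, after a twist, that the spectrum lies in $[-\frac12,\frac12]$. By Lemma~\ref{semi} so do the exponents and the eigenvalues of $Q_\infty$.

Identify $V$ with $\C^r$ by $v\mapsto y_v(t,1)$. By \eqref{flat}, as $t\to+\infty$ the monodromy tends to $e^{-2\pi iQ_\infty}$ and $S$ tends to $\langle e^{\pi iQ_\infty}\cdot,\cdot\rangle$. So the eigenvalues of $M$ have modulus one, and the spectrum agrees modulo $\mathbb{Z}$ with the eigenvalues of $Q_\infty$. Both lists lie in $[-\frac12,\frac12]$ and have the same sum, so they coincide. Let $E_\pm$ be the eigenspaces of $Q_\infty$ for $\pm\frac12$.

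Let $W$ be the generalized eigenspace of $M$ for $-1$, and let $V'$ be the sum of the other generalized eigenspaces. These two spaces are orthogonal for $S$ on both sides. As $t\to+\infty$, the space $V'$ tends to $(E_+\oplus E_-)^\perp$, where $\cos\pi Q_\infty>0$. So $\re S(v,v)>0$ for non-zero $v\in V'$.

On $W$ write $M=e^{-2\pi iA}$, where $A=-\frac12+\nu$ and $\nu$ is nilpotent. The sections $u^Aw$ are single valued. Pairing their values at opposite points of the unit circle gives the Hermitian form $q(v,w)=S(v,e^{\pi iA}w)$. The operator $\nu$ is $q$-self-adjoint, and
\begin{equation}\label{sin}
\re S(w,w)=q(\sin(\pi\nu)w,w).
\end{equation}

Consider the operator $u\partial_u+u^{-1}U+Q-uU^\dagger$ on $L^2(S^1,\C^r)$. Its spectrum does not depend on $t$, and its generalized eigenspace for $-\frac12$ consists of the sections $u^Aw$. It differs from the self-adjoint operator $u\partial_u+Q_\infty$ by a bounded operator whose norm tends to $0$. Hence the Riesz projectors converge, and this generalized eigenspace tends to $E_-\oplus u^{-1}E_+$. The form $q$ is the restriction to it of the form
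\[
\sum y_lu^l\ \longmapsto\ \sum(-1)^l|y_l|^2 .
\]
So $q$ has signature $(\dim E_-,\dim E_+)$.

Every $f\in\Gamma_{-1/2}$ has an expansion $f=u^Aw+O(|u|^{-1/2-\delta})$. The leading terms $w$ form a subspace $F\subset W$ of dimension $\dim\Gamma_{-1/2}=\dim E_-$. On the unit circle we have, in flat coordinates,
\[
e^{t/2}f(e^tu)=u^Ae^{t\nu}w+O(e^{-\delta t}|w|).
\]
By \eqref{poly}, the relative error also tends to $0$ in the orthonormal frame. In that frame the left side is holomorphic in the unit disc, so it has no $u^{-1}$ term. Therefore the angle between $u^Ae^{t\nu}w$ and $E_-$ tends to $0$, uniformly in $w\in F$.

Thus $e^{t\nu}F$ is maximal positive definite for $t\gg0$. Lemma~\ref{nilp} and \eqref{sin} give $\re S\ge0$ on $W$, and hence on $V$.

It remains to exclude the exponents $\pm\frac12$. An eigenvector $v\in V_i$ for such an exponent has $\re S(v,v)=0$. By semi-definiteness, $S(v,w)+\overline{S(w,v)}=0$ for all $w$. For $w\in V_j$ with $j\ne i$, one of the two terms vanishes by triangularity, so both do. Then $v$ spans a direct summand of the datum, contrary to irreducibility.
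\end{proof}

\subsection{Moving a point}

The next statement does not use the pairing.

\begin{prop}\label{width}
If $(R,S)$ is irreducible, then $a_{\max}-a_{\min}\le m$ for the spectrum of $H_x$, for all $x$ in a non-empty open subset of $X$.
\end{prop}

\begin{proof}
Renumber so that $R_1$ has rank $m$, and put $\nabla_1=\nabla_{\partial/\partial c_1}$. By semicontinuity and Grauert's theorem there is a polydisc $\Delta\subset X$ on which the spectrum is constant and the $\Gamma_s$ form holomorphic vector bundles.

Let $\mathbb K$ be the field of rational functions in $u$ with coefficients meromorphic on $\Delta$. Let $\mathbf H$ be the $r$-dimensional $\mathbb K$-space spanned by the sections of the bundles $\Gamma_s$. The operators $\nabla_1$ and $\nabla_u=\nabla_{\partial/\partial u}$ act on $\mathbf H$ and commute. By irreducibility, no proper non-zero subspace is stable under $\nabla_u$. We need the same for $\nabla_1$.

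\begin{lemma}\label{simple}
No proper non-zero subspace of $\mathbf H$ is stable under $\nabla_1$.
\end{lemma}

\begin{proof}
Suppose that $E$ is a minimal such subspace, and put $E_l=E+\nabla_uE+\dots+\nabla_u^lE$. The operator $\nabla_u^l$ induces a $\mathbb K$-linear surjection $E\to E_l/E_{l-1}$ that commutes with $\nabla_1$. For the first $l$ with $E_l=\mathbf H$ it is an isomorphism, by minimality. The composite $\mathbf H\to\mathbf H/E_{l-1}\cong E\subset\mathbf H$ is then a non-zero, non-invertible endomorphism commuting with $\nabla_1$.

The endomorphisms commuting with $\nabla_1$ span a $\nabla_u$-stable subalgebra of $\End\mathbf H$. Their formal blocks between $R_1$ and any other $R_j$ vanish. Indeed, $\nabla_1$ acts on these blocks by $\partial/\partial c_1\pm u^{-1}$, which is injective on Laurent series in $u$.

Specialize at a general $x\in\Delta$, where the differences $c_i-c_j$ for $i\neq j$ are distinct. We obtain a subconnection $\mathcal B\subset\End(H_x)\otimes\C(u)$ which is a unital subalgebra and has zero divisors. Its flat sections form a subalgebra $\mathfrak b\subset\End V$. With respect to the Stokes data at $x$, this subalgebra is normalized by $G$. It is the sum of a block diagonal part and of parts $\mathfrak b_{ij}\subset\operatorname{Hom}(V_j,V_i)$ for $i\ne j$, and $\mathfrak b_{1j}=\mathfrak b_{j1}=0$.

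The radical of $\mathfrak b$ maps $V$ onto a proper $G$-stable subspace, so $\mathfrak b$ is semisimple. The annihilator of $V_1$ in $\mathfrak b$ is therefore generated by a central idempotent $e\ne1$. There are finitely many central idempotents, so the torus and the unipotent elements $J_\pm$ fix each of them. The formal monodromy preserves $V_1$, so it fixes $e$ as well. By irreducibility $e=0$.

Thus $\mathfrak b$ acts faithfully on $V_1$, and all $\mathfrak b_{ij}$ vanish. So $\mathcal B$ is regular at $0$. Conjugation by $J_\pm$ preserves $\mathfrak b$ and does not change the diagonal blocks of its elements, so it is trivial on $\mathfrak b$. Consequently an eigenvector of the monodromy in $\mathfrak b$ has a $G$-stable kernel, and is invertible.

After clearing denominators, a non-zero section of $\mathcal B$ is a finite sum $\sum u^\lambda(\log u)^jb_{\lambda,j}$ with $b_{\lambda,j}\in\mathfrak b$. Order the terms lexicographically by $(\re\lambda,\operatorname{Im}\lambda,j)$. The top coefficient is an eigenvector of the monodromy, so it is invertible. Hence $\mathcal B$ has no zero divisors, a contradiction.
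\end{proof}

Let $F_s=\Gamma_s/u\Gamma_{s-1}\subset H(0)$, and let $P_1$ be the projector onto $R_1(0)$. The operator $u\nabla_1$ maps sections of $\Gamma_s$ to sections of $\Gamma_{s+1}$, and it induces $-P_1$ at $u=0$. So $P_1F_{s-1}\subset F_s$.

Suppose that $P_1F_s\subset F_s$ on $\Delta$. For a section $f$ of $\Gamma_s$ we can then write $u\nabla_1f=g+ug'$ with $g,g'$ sections of $\Gamma_s$. So $\Gamma_s$ spans a $\nabla_1$-stable subspace of $\mathbf H$. By Lemma~\ref{simple} this is impossible when $a_{\min}\le s<a_{\max}$.

For every such $s$, the generic rank of $P_1F_s$ therefore exceeds that of $P_1F_{s-1}$. Taking $s=a_{\min},a_{\min}+1,\dots$ gives $\lceil a_{\max}-a_{\min}\rceil\le\operatorname{rk}P_1=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b) and (c)]
Let the datum be irreducible and universal. We already know that the $R_i$ are of Hodge type. Choose $x$ as in Proposition~\ref{width}, with the $\re c_i$ distinct. Lemma~\ref{semi} applied to $H_x$ gives (b). If $m=1$, then Proposition~\ref{pos} shows that the datum is positive. The converse is Theorem~\ref{HS}.
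\end{proof}

\subsection{Moving the gluing data}

Now fix the points $c_i$, with $\re c_1>\dots>\re c_n$, and let $S$ vary.

\begin{prop}\label{generic}
There is a closed null set $Z$ of forms $S$ with the following property. If $S\notin Z$, and if $H$ is irreducible and polarized at all scales, then $a_{\max}-a_{\min}\le1$. The same holds for real forms $S$ when the $R_i$ are real.
\end{prop}

\begin{proof}
\emph{The set $Z$.} Arbitrary pairs $(J_+,J_-)$ form a complex manifold $\mathcal G$, which carries a holomorphic family of glued connections. The gluing data form a real form of $\mathcal G$, so they meet a proper analytic subset in a null set.

Off a proper algebraic subset of $\mathcal G$, the eigenvalues and spectral projectors of $M$ are locally holomorphic. There, each local choice of logarithms of the eigenvalues extends the family across $u=\infty$. Every $\Gamma_s$ is the space of global sections of one of these extensions.

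The spectrum is locally bounded, by semicontinuity and because its sum is fixed. So locally only finitely many extensions are needed to compute $\Gamma_{a_{\min}}$. Apply Grauert's theorem to each of them. We obtain a closed null set $Z$ such that, for $S\notin Z$, every $f\in\Gamma_{a_{\min}}$ extends to a holomorphic family of sections over a neighborhood of $S$ in $\mathcal G$. This family is $O(|u|^{a_{\min}+\varepsilon})$ at infinity, where $\varepsilon>0$ can be made arbitrarily small by shrinking the neighborhood.

Let $S\notin Z$ be as in the statement, and suppose that $d=a_{\max}-a_{\min}>1$. Put
\[
\mathcal T=\Gamma_{-d}(\End H)=\Gamma_{a_{\min}}(H)\otimes\Gamma_{-a_{\max}}(H^\vee).
\]

\emph{Vanishing of periods.} We claim that
\begin{equation}\label{period}
\int_{\ell_\pm}\tr(\gamma\,\omega)\,du=0
\end{equation}
for every $\omega\in\mathcal T$ and every flat endomorphism $\gamma$ that decays exponentially along $\ell_\pm$ as $u\to0$.

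It suffices to take $\omega=f\otimes\eta$. Deform $J_+$ with $J_+^{-1}\dot J_+=\gamma$, keep $J_-$ fixed, and differentiate the family extending $f$. The derivative $\dot f$ is a section of $H$ off $\ell_+$, with jump $\gamma f$ across $\ell_+$. The function $\eta(\dot f)$ is bounded at $0$ and is $O(|u|^{-d+2\varepsilon})$ at $\infty$. Cauchy's theorem gives \eqref{period} for $\ell_+$. The argument for $\ell_-$ is the same.

\emph{A primitive.} For $\omega\in\mathcal T$ put $\Omega(u)=-\int_u^\infty\omega\,du$, computed in flat coordinates. Since $d>1$, this is a single valued section of $\End H$ on $\C^\times$. It has order at most $1-d$, and $\nabla_u\Omega=\omega$.

Examine the blocks of $\Omega$ as $u\to0$ in a thin sector around $\ell_\pm$. A block whose flat sections do not grow exponentially has moderate growth. In any other block, \eqref{period} lets us replace $-\int_u^\infty$ by $\int_0^u$, and again the growth is moderate. In all directions $\Omega=O(e^{K/|u|})$. The two remaining sectors have opening less than $\pi$, so the Phragm\'en--Lindel\"of principle shows that $\Omega$ is meromorphic at $0$.

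Suppose that $\Omega=u^{-p}\xi+\cdots$ with $p\ge0$ and $\xi\ne0$. In the formal frame we have
\[
u\partial_u\Omega+[u^{-1}U+Q^\md,\Omega]=u\omega .
\]
This gives $[U,\xi]=0$ and $[Q^\md,\xi]=p\xi$. But $\ord(u^p\Omega)\le p+1-d<p$, which contradicts Lemma~\ref{convex}. Hence $\Omega=u\omega'$ with $\omega'\in\mathcal T$.

We have $\omega=\omega'+u\nabla_u\omega'$. So the linear map $\omega\mapsto\omega'$ is injective, hence bijective, and $\mathcal T$ is stable under $u\nabla_u$. The images of the elements of $\mathcal T$ then span a subconnection. This is the span of $\Gamma_{a_{\min}}$, which is non-zero and proper. This contradicts irreducibility.

\emph{The real case.} Take for $\mathcal G$ the pairs $(J_+,J_-)$ that are adjoint for $P$. The real gluing data form a real form of this manifold, and now $a_{\max}=-a_{\min}$. For $f\in\Gamma_{a_{\min}}$ the polynomial $P(f(u),f(-u))$ decays at infinity, so it vanishes along the whole family. Differentiating, we see that $P(\dot f(u),f(-u))$ is an odd function. Its jumps across $\ell_+$ and $\ell_-$ therefore contribute equally to Cauchy's theorem, and both contributions vanish.

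This proves \eqref{period} on the span of the sections $f\otimes P(\cdot,f(-u))$. That span is the part of $\mathcal T$ fixed by the involution $\omega(u)\mapsto\omega(-u)^t$. If $\omega$ is fixed, then $\Omega$ changes sign, and $\omega'$ is fixed. So the rest of the proof applies to this part of $\mathcal T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(d)]
If some $R_i$ is not of Hodge type, then no irreducible datum is universal or positive. Otherwise combine Propositions~\ref{generic} and~\ref{pos} with Theorem~\ref{HS}.
\end{proof}

\section{Examples}

In this section we prove Theorem~\ref{main}(e). We couple two positive structures that have different twists, in such a way that their combined spectrum does not jump.

\subsection{A reducible structure}

Fix $\frac14<\alpha<\gamma<\beta<\frac12$. Glue two rank one constituents with exponents $-\alpha$ and $\alpha$ by
\[
S=\begin{pmatrix}e^{-\pi i\alpha}&s\\0&e^{\pi i\alpha}\end{pmatrix},\qquad s^2=2\cos2\pi\alpha-2\cos2\pi\gamma .
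\]
The monodromy has eigenvalues $e^{\pm2\pi i\gamma}$. Since $0<s^2<4\cos^2\pi\alpha$, the datum is irreducible and $\re S$ is positive definite. So it is universal. Its spectrum is unchanged by translating or rescaling the two points. It has sum zero and, by Proposition~\ref{width}, width at most one. Hence it is $\{\pm\gamma\}$.

Let $H^\pm$ be the twists of this structure by $\pm\beta$. The sum $H^-\oplus H^+$ is universal and has two constituents of rank two. Its spectrum is
\[
a_1=-\beta-\gamma,\quad a_2=\gamma-\beta,\quad a_3=\beta-\gamma,\quad a_4=\beta+\gamma .
\]
We have $1<a_4-a_1<2$, and all other differences $a_j-a_l$ with $j>l$ lie in $(0,1)$.

\subsection{An irreducible deformation}

Let $H^\epsilon$, for $\epsilon\in\C^2$, be obtained by giving small values to the two entries of $S|_{V_1\times V_2}$ that link $H^-$ with $H^+$. The formal monodromy has distinct eigenvalues on each $V_i$, so a $G$-stable subspace is spanned by basis vectors. For $\epsilon\ne0$ the non-zero entries of $S$ connect all four basis vectors. Thus $H^\epsilon$ is irreducible for $\epsilon\ne0$.

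The exponents $\pm\alpha\pm\beta$ span an interval of length $2(\alpha+\beta)>1$, so the datum is not positive. This length can be made arbitrarily close to $2$. It remains to prove the following.

\begin{prop}
There are arbitrarily small $\epsilon\ne0$ for which $H^\epsilon$ is universal.
\end{prop}

\begin{proof}
The eigenvalues of $M$ remain simple, and their set is invariant under $\lambda\mapsto1/\bar\lambda$. So they stay on the unit circle, and the $a_j$ extend to continuous real functions $a_j(\epsilon)$ with sum zero. Let $E_j(\epsilon)$ be the extension of $H^\epsilon$ to $\PP^1$ whose sections have order $\le a_j(\epsilon)$. These bundles vary continuously with $\epsilon$, and $E_j(0)=\bigoplus_l\OO(\lfloor a_j-a_l\rfloor)$.

For $j\ge2$ we have $H^1(E_j(0))=0$, so the section $f_j$ extends continuously in $\epsilon$. For $j=1$ we have $E_1(0)=\OO\oplus\OO(-1)^{\oplus2}\oplus\OO(-2)$. The Lyapunov--Schmidt reduction of the $\bar\partial$-operator identifies $H^0(E_1(\epsilon))$ with the kernel of a linear map of one-dimensional spaces
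\[
\tau(\epsilon):H^0(E_1(0))\to H^1(E_1(0)),
\]
which depends continuously on $\epsilon$.

The involution acting by $\pm1$ on $H^\pm$ carries $H^\epsilon$ to $H^{-\epsilon}$, and we carry out the reduction equivariantly. The source of $\tau$ comes from $H^-$ and the target from $H^+$. Hence $\tau(-\epsilon)=-\tau(\epsilon)$. By the Borsuk--Ulam theorem, $\tau$ has a zero on every small sphere in $\C^2$. From now on $\epsilon$ is such a zero.

We now have sections $f_j=u^{a_j}v_j+O(|u|^{a_j-\delta})$ for $j=1,\dots,4$, continuous in $\epsilon$ and with uniform error terms. Their determinant is a polynomial of degree zero in $u$. It is non-zero by continuity, so they form a frame.

The bundle $\widehat H^\epsilon_t$ and its pairing are given by the clutching matrix
\[
e^{-t(a_j+a_l)}\,k\big(f_j(e^tu),f_l(-e^t/\bar u)\big).
\]
As $t\to+\infty$ this matrix converges, uniformly near $|u|=1$ and uniformly in $\epsilon$. The limit is the constant Hermitian diagonal matrix with entries $e^{-\pi ia_j}S(v_j,v_j)$. These entries are positive at $\epsilon=0$, because $\re S>0$ for the untwisted rank two structure. So they remain positive for small $\epsilon$.

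Thus $H^\epsilon_t$ is polarized for $t\ge t_1$, with $t_1$ independent of $\epsilon$. By Lemma~\ref{far} it is polarized for $t\le t_0$, with $t_0$ independent of $\epsilon$. On the compact interval $[t_0,t_1]$ it is polarized for small $\epsilon$, because being polarized is an open condition.

So $H^\epsilon$ is polarized at all scales. Every position of two points arises by a complex rescaling and a translation. A translation only tensors with some $\mathcal{E}^{c/u}$, so $H^\epsilon$ is universal.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{MTW}

\bibitem[BHH]{BHH} I.~Biswas, V.~Heu, J.~Hurtubise, \emph{Isomonodromic deformations of irregular connections and stability of bundles}, arXiv:1608.00780.

\bibitem[CV]{CV} S.~Cecotti, C.~Vafa, \emph{On classification of $N=2$ supersymmetric theories}, Comm. Math. Phys. 158 (1993).

\bibitem[De]{De} P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, in: Discrete groups in geometry and analysis, Progr. Math. 67, 1987.

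\bibitem[Du]{Du} B.~Dubrovin, \emph{Geometry and integrability of topological-antitopological fusion}, Comm. Math. Phys. 152 (1993).

\bibitem[GH]{GH} M.~Guest, C.~Hertling, \emph{Painlev\'e III: a case study in the geometry of meromorphic connections}, Lecture Notes in Math. 2198, 2017; arXiv:1501.04812.

\bibitem[GIL]{GIL} M.~Guest, A.~Its, C.-S.~Lin, \emph{Isomonodromy aspects of the $tt^*$ equations of Cecotti and Vafa I. Stokes data}, Int. Math. Res. Not. (2015).

\bibitem[Ha]{Ha} P.~Hartman, \emph{Ordinary differential equations}, Wiley, 1964.

\bibitem[He]{He} C.~Hertling, \emph{$tt^*$ geometry, Frobenius manifolds, their connections, and the construction for singularities}, J. Reine Angew. Math. 555 (2003).

\bibitem[HSa]{HSa} C.~Hertling, C.~Sabbah, \emph{Examples of non-commutative Hodge structures}, J. Inst. Math. Jussieu 10 (2011), 635--674.

\bibitem[HSe]{HSe} C.~Hertling, C.~Sevenheck, \emph{Nilpotent orbits of a generalization of Hodge structures}, J. Reine Angew. Math. 609 (2007).

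\bibitem[Ho]{Ho} S.~Horocholyn, \emph{On the Stokes matrices of the $tt^*$-Toda equation}, arXiv:1610.00182.

\bibitem[KKP]{KKP} L.~Katzarkov, M.~Kontsevich, T.~Pantev, \emph{Hodge theoretic aspects of mirror symmetry}, Proc. Sympos. Pure Math. 78 (2008); arXiv:0806.0107.

\bibitem[LL]{LL} A.~Landesman, D.~Litt, \emph{Geometric local systems on very general curves and isomonodromy}, J. Amer. Math. Soc. 37 (2024).

\bibitem[MTW]{MTW} B.~McCoy, C.~Tracy, T.~T.~Wu, \emph{Painlev\'e functions of the third kind}, J. Math. Phys. 18 (1977).

\bibitem[Mo]{Mo} T.~Mochizuki, \emph{Asymptotic behaviour of variation of pure polarized TERP structure}, Publ. RIMS 47 (2011), 419--534.

\bibitem[Sa1]{Sa1} C.~Sabbah, \emph{Isomonodromic deformations and Frobenius manifolds}, Springer, 2007.

\bibitem[Sa2]{Sa2} C.~Sabbah, \emph{Fourier--Laplace transform of a variation of polarized complex Hodge structure, II}, arXiv:0804.4328.

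\bibitem[Sch]{Sch} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).

\bibitem[Si]{Si} C.~Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990).

\bibitem[Va]{Va} A.~Varchenko, \emph{Semicontinuity of the spectrum and an upper bound for the number of singular points of the projective hypersurface}, Dokl. Akad. Nauk SSSR 270 (1983).

\bibitem[YZ]{YZ} T.~Y.~Yu, S.~Zhang, \emph{Topological Laplace transform and decomposition of nc-Hodge structures}, arXiv:2405.19549.

\end{thebibliography}

\end{document}
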